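# Explicit Universal Streaming Codes for Multicast over Erasure Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real-time multicast over an arbitrary network of packet-erasure links, when no transmitter knows the topology or the erasure pattern. Random linear network coding handles this problem with high probability. We show that one explicit code handles it with zero error for every erasure pattern. Nodes apply only Reed–Solomon codes and diagonal interleavers, and receivers run a peeling decoder.

For permanent failures in a network with $m$ links, the code comes within $m/k$ of the min-cut using $k$ symbols per packet. A variant attains the min-cut exactly with packets of $O(m\log m)$ bits. For time-varying erasures, we construct a code of rate $R$ with which a receiver recovers its next source packet as soon as a window of $\ell\le H$ slots contains $(1+\varepsilon)R\ell$ disjoint routes to it. The packet size and the amortized work per slot are polynomial in the network size, $1/\varepsilon$, $1/R$ and $\log H$. A converse shows that the resulting delay is asymptotically optimal on every network, for all receivers simultaneously.

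## I. Introduction

An interactive application must deliver each packet by a deadline, usually over channels that are unknown when the code is chosen. Martinian and Sundberg [2] found the best rate for an erasure burst of known length. Badr, Lui and Khisti [1] asked for one code serving two receivers with different burst lengths and deadlines. They presented this as a step towards codes for channels whose burst length is not known in advance. Later work covers isolated erasures [3], [4] and relays [5]. These codes are tuned to a fixed topology and to fixed erasure parameters.

In this paper neither is fixed. The network is arbitrary, each link may erase any set of packets, and the delay of each receiver must adapt to the conditions that it actually meets.

The standard tool for this setting is random linear network coding [6]–[10], and the difficulty is to remove the randomness. Koetter and Médard [7] proved that a single linear code can serve all failure patterns. The deterministic algorithm of Jaggi et al. [8] finds one, but it needs the topology and examines the patterns one at a time, and there can be $2^m$ of them. The deterministic universal codes of Ho et al. [11] have high complexity in general. In streaming, the number of patterns is also exponential in the delay. Even a single link then leads to the problem of constructing tree codes [12]. Explicit tree codes of constant rate and constant distance were found only recently, by Dittmer and Ostrovsky [13] and by Wang [14]. Those results concern one encoder and do not address relays that must recode what they cannot decode.

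We give explicit codes for the general problem. Theorem 1 treats permanent failures. Theorem 2, the main result, treats arbitrary erasure patterns, with packets whose size is polylogarithmic in the largest supported delay. Theorem 3 gives an asymptotically matching converse. The constructions rest on one counting lemma: if peeling stops in a graph of diagonally interleaved Reed–Solomon codes, the places where it stops exhibit a small cut.

Several ingredients are borrowed. Diagonal interleaving is the basic device of [1], [2], and local codes on a graph are due to Tanner [15]. Staggering symbols to start a decoding wave is the idea behind spatial coupling [16], and related staggering appears in the tree codes of [14], [17]. Our heights play the role of the queue lengths in the flow algorithm of Awerbuch and Leighton [18]. Dyadic buffers go back to Evans, Klugerman and Schulman (see [19]). Rounding ranks by means of a division ring is taken from [20].

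Closest in spirit is the recent proof that bipartite matching is in NC [21], which computes generic ranks by substituting explicit matrices of polynomial size. We recall that it has been used to obtain approximate block representations of gammoids [22], and a form of Theorem 1 can probably be derived along those lines. Applied directly to a window of $H$ slots, that approach would give packets of size polynomial in $H$. Our proofs do not use it.

## II. System Model

A network has $n\ge2$ nodes, including a source $\sigma$, and a set of broadcast channels. A channel $c$ has one tail and one or more heads. A channel together with one of its heads is a *link*, and there are $m$ links. Cycles and parallel channels are allowed. The setting of [1] has one channel with two heads.

In slot $t\ge0$ the tail of $c$ sends a packet $\mathbf x_c[t]$ of $b$ bits. We call this the *transmission* $(c,t)$. An *erasure pattern* specifies, for every link and slot, whether the head receives the packet or an erasure.

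The source packet $\mathbf s[t]$ has $Rb$ bits, where $R$ is the *rate*. The packet $\mathbf x_c[t]$ is a deterministic function of what the tail received before slot $t$ and, if the tail is $\sigma$, of $\mathbf s[0],\dots,\mathbf s[t]$. A receiver $v\ne\sigma$ has *delay* $T$ on a pattern if, for every source sequence, it recovers each $\mathbf s[t]$ by the end of slot $t+T$.

As in [10], a decoder knows the network and the erasures that have occurred so far. The encoders do not. Section VI-C discusses the cost of conveying the erasures in headers.

A *route* to $v$ is a sequence of transmissions $(c_1,t_1),\dots,(c_p,t_p)$ with $t_1<\dots<t_p$ such that:

- the tail of $c_1$ is $\sigma$;
- the tail of $c_{i+1}$ receives $(c_i,t_i)$ for each $i<p$;
- $v$ receives $(c_p,t_p)$.

Let $\Phi_v(j,\ell)$ be the largest number of routes to $v$ within slots $j,\dots,j+\ell-1$ that share no transmission. Let $C_v$ be the largest number of channel-disjoint paths from $\sigma$ to $v$.

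## III. Main Results

Our codes are linear over a field $\mathbb F$ of characteristic two, and nodes read an erased packet as zero. A node needs only the design parameters, upper bounds on $n$ and $m$, a numbering of its own ports, and its index among the heads of each channel that it hears.

### A. Permanent Link Failures

Suppose that every channel has one head and that an arbitrary set of links is erased in all slots. In this subsection $C_v$ refers to the surviving links.

**Theorem 1 (Static Networks).** *The following time-invariant codes can be constructed and decoded in deterministic polynomial time. Each works on every network with at most $n$ nodes and $m$ links, under every set of failures.*

*(a) For all $k,K\ge1$ there is a code with $k$ symbols per channel packet and $K$ symbols per source packet, over any $\mathbb F$ with $|\mathbb F|\ge K+2km$, such that every receiver with*
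$$\frac Kk\le C_v-\frac mk$$
*has delay $(n-1)k$ under peeling decoding.*

*(b) For every integer $1\le R\le m$ there is a code of rate exactly $R$, with packets of $O(m\log m)$ bits, such that every receiver with $C_v\ge R$ has delay $O(m^9)$.*

No code serves a receiver with $C_v<R$. Part (b) is therefore an explicit form of the theorem of Koetter and Médard, for all failure patterns at once. The proof appears in Section V.

### B. Arbitrary Erasure Patterns

**Theorem 2 (Universal Streaming Code).** *Let $0<R\le m$, $0<\varepsilon\le1$ and $H\ge2$. There is an explicit code of rate at least $R$, with packets of*
$$b=O\!\left(\frac{(n+R)\,m^2\log^2H}{\varepsilon^4R^2}\,\log\frac{m^2H}{\varepsilon R}\right)$$
*bits, that has the following property on every network with at most $n$ nodes and $m$ links. For every erasure pattern, every receiver $v$, every $j\ge0$ and every $1\le\ell\le H$, if*
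$$\Phi_v(j,\ell)\ge(1+\varepsilon)R\ell, \tag{1}$$
*then $v$ recovers $\mathbf s[j]$ from $\mathbf s[0],\dots,\mathbf s[j-1]$ and the packets it has received by slot $j+\ell-1$.*

*Over any initial run of at least $H$ slots, encoding and decoding take amortized time polynomial in $b$ per slot.*

For a fixed network, rate and $\varepsilon$, the packets have $O(\log^3H)$ bits. The stream may be infinite, since $H$ bounds only the delay. The proof appears in Section VI.

**Remark 1.** If a direct link suffers one burst of length $B$, then $\Phi_v(j,\ell)\ge\ell-B$. For $(1+\varepsilon)R<1$, the same code thus has delay $\lceil B/(1-(1+\varepsilon)R)\rceil-1$ for every $B$ for which this is below $H$. A code of rate $R\ge1/2$ designed for that single burst length has delay $B/(1-R)-B$ [2]. We do not improve on such tailored codes, and we do not address the two-burst region left open in [1].

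Theorem 2 also applies to random erasures. Suppose that the patterns in different slots are independent and identically distributed. For a node set $A$, consider the expected number of channels with tail in $A$ that are received outside $A$ in one slot. Let $\bar C_v$ be the minimum of this quantity over sets containing $\sigma$ but not $v$. This is the capacity expression of Dana et al. [10].

**Corollary 1.** *If $(1+\varepsilon)R<\bar C_v$, there are $\alpha,\gamma>0$, independent of $H$, such that whenever $j+T<H$, receiver $v$ fails to recover $\mathbf s[j]$ by slot $j+T$ with probability at most $\alpha e^{-\gamma T}$.*

The proof is given in Appendix B.

### C. Multicast Streaming Capacity

Let $\mathcal E_v(\rho,D)$ be the class of erasure patterns satisfying
$$\Phi_v(j,\ell)\ge\rho(\ell-D)\qquad\text{for all } j\ge0,\ \ell\ge1. \tag{2}$$
This class contains every pattern on which *some* scheme delivers rate $\rho$ to $v$ with delay $D$, even a scheme that knows the whole pattern in advance (Appendix B).

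Give receivers $v_1,\dots,v_J$ parameters $(\rho_i,D_i,T_i)$. The *multicast streaming capacity* $\mathsf C$ is the supremum of the rates of codes for which each $v_i$ has delay $T_i$ on all of $\mathcal E_{v_i}(\rho_i,D_i)$. Here $C_v$ refers to the network without failures.

**Theorem 3 (Capacity).** *Suppose that $0<\rho_i\le C_{v_i}$, $D_i\le T_i$ and $\rho_iD_i\ge nC_{v_i}$ for all $i$. Then, on every network,*
$$\min_i\ \rho_i\Big(1-\frac{D_i}{T_i+1}\Big)\ \le\ \mathsf C\ \le\ \min_i\Big\{\rho_i\Big(1-\frac{D_i}{T_i+1}\Big)+\frac{nC_{v_i}}{T_i+1}\Big\}.$$
*The codes of Theorem 2 approach the lower bound. The upper bound also holds for nonlinear codes that depend on the topology.*

The proof appears in Section VII.

**Remark 2.** In terms of delay, the code of Theorem 2 achieves
$$T+1=\Big\lceil\frac{\rho D}{\rho-(1+\varepsilon)R}\Big\rceil$$
on $\mathcal E_v(\rho,D)$. It does so simultaneously for all $v$, all $\rho>(1+\varepsilon)R$ and all $D\ge1$ for which the right side is at most $H$. Under the hypotheses of Theorem 3, even a code designed for one triple $(v,\rho,D)$ needs $T+1\ge(\rho D-nC_v)/(\rho-R)$. For these classes, serving all receivers at once costs asymptotically nothing. This differs from the pure burst model of [1], where the receivers conflict.

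### D. Packet Size

Polynomial dependence on the network size cannot be avoided by codes of our type.

**Proposition 1.** *For every $d\ge1$ there is a network with $m=2d+1$ links and a receiver $v$ with the following property. Consider a code of positive rate whose packets are fixed $\mathrm{GF}(2)$-linear functions of the nodes' inputs, with erasures read as zero. If $v$ has delay $T$ under every set of permanent failures that leaves it connected to $\sigma$, then $b(T+1)\ge d$.*

On this network the guarantee of Theorem 2, with $R\le1/6$ and $H\ge3$, forces $b\ge(m-1)/6$. The proof appears in Section VIII.

## IV. Interleaved Reed–Solomon Systems

We begin with an example and then prove the general lemma.

### A. Example

Let three parallel links join $\sigma$ to a relay $u$, and let two join $u$ to $v$. Each link carries three symbols per slot, so the min-cut is six symbols. The source maps six symbols to the nine parity symbols of a $[15,6]$ Reed–Solomon code. The relay maps its nine inputs to the six parity symbols of a $[15,9]$ code.

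If the symbols of a codeword travel together, $v$ knows only six symbols of the relay's codeword. It must solve a joint linear system whose rank depends on how the two codes happen to fit.

Now delay the $r$-th symbol on each link by $r$ slots, and suppose that $v$ knows $\mathbf s[0],\dots,\mathbf s[t-1]$. The relay's codeword at time $t+1$ has three unknown inputs, and the one at time $t+2$ has six. Each can be solved from its six outputs. Together they contain six symbols of the source's codeword at time $t$, which determine $\mathbf s[t]$. Only the MDS property of each code was used.

### B. General Definition

A *system* consists of a finite directed multigraph, a width $k_e\ge1$ for each edge, and levels $0,\dots,P-1$.

Each vertex $x$ has $a_x$ input positions and some output positions. At every level, its symbols form a codeword of a systematic Reed–Solomon code. That is, the inputs are the values of a polynomial of degree less than $a_x$ at the first $a_x$ elements of $\mathbb F$, and the outputs are its values at the following elements. Any $a_x$ symbols determine this *local word*. If $a_x=0$, the word is zero.

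An edge $e=(x,y)$ occupies $k_e$ output positions of $x$ and $k_e$ input positions of $y$, and acts as a diagonal interleaver. For $1\le r\le k_e$, its $r$-th output symbol at level $p$ is its $r$-th input symbol at level $p+r$. At levels below $r$, that input symbol is zero. Symbols shifted past level $P-1$ are dropped.

Of the remaining input positions of $x$, some number $\iota_x$ are *free*, and the others are identically zero. The remaining output positions are unused. Deleting an edge turns its input positions into zero positions, which is how we model an erasure.

The *peeling decoder* starts from the symbols that are zero by definition and from any other symbols given to it. It applies two rules for as long as possible:

1. A symbol known at one end of an edge is known at the other end.
2. If $a_x$ symbols of a local word of $x$ are known, the whole word is computed.

When the decoder stops, let the *height* $h(x)$ be the lowest level at which the word of $x$ is not completely known. Set $h(x)=P$ if there is no such level. For an edge $e=(x,y)$ define
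$$g_e=\#\{1\le r\le k_e:\ h(x)+r<h(y)\},\qquad \bar g_e=\#\{1\le r\le k_e:\ h(x)+r\le h(y)\}.$$
Note that $\bar g_e\le g_e+1$, and that $g_e=k_e$ exactly when $h(y)>h(x)+k_e$.

### C. The Cut Lemma

**Lemma 1.** *Every vertex $x$ with $h(x)<P$ satisfies*
$$\sum_{e\text{ out of }x}g_e<\iota_x+\sum_{e\text{ into }x}\bar g_e. \tag{3}$$
*If $\theta<P$ and $A_\theta=\{x:h(x)\le\theta\}$ is nonempty, then*
$$\sum_{e\text{ leaving }A_\theta}g_e<\sum_{x\in A_\theta}\iota_x+\#\{\text{edges with both ends in }A_\theta\}. \tag{4}$$

*Proof.* Put $p=h(x)$. Rule 2 does not apply to the word of $x$ at level $p$, so fewer than $a_x$ of its symbols are known. Hence it has fewer known outputs than unknown inputs.

Consider an edge $e=(x,y)$. If $p+r<h(y)$, the word of $y$ at level $p+r$ is known. By Rule 1, so is the $r$-th output of $e$ at level $p$. Thus $e$ accounts for at least $g_e$ known outputs.

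Consider an edge $e=(w,x)$. If its $r$-th input at level $p$ is unknown, then $p\ge r$, and the word of $w$ at level $p-r$ is not completely known. Therefore $h(w)+r\le p$. Thus $e$ accounts for at most $\bar g_e$ unknown inputs. The free positions account for at most $\iota_x$ more, which proves (3).

Now sum (3) over $x\in A_\theta$. An edge entering $A_\theta$ has its tail higher than its head, so $\bar g_e=0$. An edge inside $A_\theta$ contributes $g_e$ to the left side and at most $g_e+1$ to the right side. This proves (4). ∎

We may regard $g_e$ as a flow driven by the difference in heights. The lemma says that this flow is conserved up to one symbol per edge.

## V. Proof of Theorem 1

### A. Proof of Part (a)

Use the network itself as the graph, with every width equal to $k$ and with levels equal to time. The source has $K$ free positions, holding $\mathbf s[p]$ at level $p$. Every local word has length at most $K+2km$.

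The packet sent on a link in slot $t$ consists of that edge's input symbols at level $t+1$. These are outputs of the tail at levels at most $t$, so the code is causal. Failed links are deleted.

Run the peeling decoder of $v$ after slot $\tau$, with $P=\tau+1$. It knows all inputs of $v$, so $h(v)=P$. We claim that
$$h(\sigma)\ge P-(n-1)k.$$

Suppose not. The heights take at most $n$ values, so two consecutive values $\theta<\theta'$ satisfy $\theta\ge h(\sigma)$ and $\theta'-\theta>k$. The set $A_\theta$ contains $\sigma$ but not $v$. At least $C_v$ edges leave it, and each has $g_e=k$. By (4),
$$kC_v<K+m,$$
contrary to the hypothesis. Hence $\mathbf s[t]$ is known for every $t\le\tau-(n-1)k$. ∎

This argument uses only the number of free positions. It remains valid if the source has further input positions that are fixed to zero.

### B. Proof of Part (b)

Let $k$ be the least number of the form $2^a-1$ exceeding $m$, so that $k\le2m+1$. Let $\mathbb F=\mathrm{GF}(2^{3a})$ and $K=kR$. This field is large enough for part (a) and contains an element $\omega$ of order $k$. A packet has $3ak=O(m\log m)$ bits.

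**Step (1): The code of part (a) has almost full rank.** Write sequences as power series in a delay variable $z$. Suppose that $m'$ links survive, and let $\mathbf y(z)$ collect the input sequences of their edges. Then
$$\mathbf y=\mathbf A\mathbf y+\mathbf B\mathbf s.$$
Here $\mathbf A$ and $\mathbf B$ consist of $k\times k$ blocks. Each nonzero block is $\mathrm{diag}(z,\dots,z^k)$ times a block of one node's parity matrix. Receiver $v$ observes $\mathbf S\mathbf y$, where $\mathbf S$ selects its incoming links. Put
$$\mathbf M=\begin{pmatrix}\mathbf I-\mathbf A&-\mathbf B\\ \mathbf S&\mathbf 0\end{pmatrix}.$$

Suppose that $C_v\ge R$. By part (a), $v$ can decode if $m$ of the source positions are fixed to zero. Hence $\mathbf S(\mathbf I-\mathbf A)^{-1}\mathbf B$ has rank at least $kR-m$ over $\mathbb F(z)$, and
$$\operatorname{rank}\mathbf M\ge km'+kR-m>k(m'+R-1). \tag{5}$$

**Step (2): Rounding the rank.** Let $U=\mathrm{diag}(1,\omega,\dots,\omega^{k-1})$, and let $V$ be the cyclic shift with $UV=\omega VU$. The matrices $U^iV^j$, for $0\le i,j<k$, form a basis of $\mathbb F^{k\times k}$. Introduce indeterminates $X,Y$ and replace each block of $\mathbf A$ and $\mathbf B$ according to
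$$\sum_{i,j}c_{ij}(z)\,U^iV^j\ \longmapsto\ \sum_{i,j}c_{ij}(z)\,X^iY^j\,U^iV^j. \tag{6}$$
Each $c_{ij}$ is divisible by $z$ and has degree at most $k$. Call the resulting matrix $\widetilde{\mathbf M}$.

**Lemma 2.** *A block matrix whose blocks have the form of the right side of (6), with arbitrary $c_{ij}\in\mathbb F(z)$, has rank divisible by $k$ over $\mathbb F(z,X,Y)$.*

The proof is in Appendix A. Setting $X=Y=1$ in $\widetilde{\mathbf M}$ gives $\mathbf M$, so the rank of $\widetilde{\mathbf M}$ is at least that of $\mathbf M$. By (5) and Lemma 2, $\widetilde{\mathbf M}$ has full column rank $k(m'+R)$.

**Step (3): Returning to one variable.** A nonzero maximal minor of $\widetilde{\mathbf M}$ has degree at most $k^2(m+R)<\Lambda:=2k^3$ in each variable. Substitute $X=z^\Lambda$ and $Y=z^{\Lambda^2}$. Distinct monomials remain distinct, so the minor becomes a nonzero polynomial $\mu(z)$ of degree less than $\Lambda^3$.

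The substituted blocks (6) define the new code. They are polynomials divisible by $z$, so the code is causal. Each node computes its own blocks without reference to the topology or the failures.

By Cramer's rule, $\mu(z)\mathbf s(z)$ is a polynomial combination of the sequences observed at $v$. Write $\mu=z^d\mu_0$ with $\mu_0(0)\ne0$. Then $\mathbf s[t]$ is determined by the observations up to slot $t+d$, where $d<\Lambda^3=O(m^9)$. The minor and the combination can be found by linear algebra over $\mathbb F[z]$ in polynomial time. ∎

## VI. Code Construction for Theorem 2

Relays must now remember what they have heard for up to $H$ slots. Joining every reception to every later transmission would create about $H$ edges per link and slot, and Lemma 1 loses one symbol per edge. We instead pass everything through dyadic buffers, which need only $O(\log H)$ edges per link and slot. Levels now index positions inside a packet, so interleaving adds no delay.

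### A. Code Construction

Set $\eta=\varepsilon/5$, $L=\lceil\log_2H\rceil$ and $\Gamma=4m(L+1)$. Define
$$k=\Big\lceil\frac{\Gamma}{\eta R}\Big\rceil,\qquad K=\lceil(1+\eta)Rk\rceil,\qquad Q=\Big\lceil\frac{3nk}{\eta}\Big\rceil,$$
$$P_0=\Big\lceil\frac{K+Q}{\eta}\Big\rceil,\qquad P=P_0+K+Q.$$
Since $\eta Rk\ge\Gamma\ge1$, we have
$$K+\Gamma\le(1+3\eta)Rk. \tag{7}$$

A *dyadic interval* is a set of integers $I=[\nu2^i,(\nu+1)2^i)$ with $\nu\in\mathbb Z$ and $0\le i\le L$. Let $I^+$ be the next interval of the same length. The vertices are as follows.

- For each $t\ge0$ there is a source vertex $S_t$ with $K$ free positions. The packet $\mathbf s[t]$ fills levels $0,\dots,P_0-1$. The higher levels are zero, and the decoder knows this.
- For each node $u$ and dyadic interval $I$ there is a buffer $(u,I)$.
- For each transmission $(c,t)$ there are a mixer $M_{c,t}$ and a broadcast vertex $X_{c,t}$.

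The edges *of slot $t$* are as follows.

1. $S_t\to(\sigma,I)$, of width $K$, for every $I\ni t-1$.
2. $(u,I)\to M_{c,t}$, of width $k$, for every channel $c$ with tail $u$ and every $I$ with $t\in I^+$.
3. $M_{c,t}\to X_{c,t}$, of width $k$, for every channel $c$.
4. $X_{c,t}\to(w,I)$, of width $k$, for every head $w$ of $c$ and every $I\ni t$. These edges are deleted if $w$ does not receive $(c,t)$.

Each slot has at most $(L+1)(2m+1)+m\le\Gamma$ edges.

The packet $\mathbf x_c[t]$ is the $k\times P$ array of inputs of $X_{c,t}$. A head that receives it computes those outputs of $X_{c,t}$ that lead to its own buffers. A buffer feeding slot $t$ uses only source packets up to $\mathbf s[t]$ and receptions before slot $t$, so the code is causal.

Every local word has length at most $2^{L+1}(mk+K)$. Take $|\mathbb F|$ to be the least power of two that is at least this large. Since $P\le(1+\eta)P_0$, the rate is
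$$\frac{KP_0}{kP}\ge R.$$
We have $k=O(m\log H/(\varepsilon R))$ and $P=O(k(n+R)/\varepsilon^2)$. Hence $b=kP\log_2|\mathbb F|$ obeys the stated bound.

**Lemma 3.** *If $a,t$ are integers with $1\le t-a\le H$, then some dyadic interval $I$ has $a\in I$ and $t\in I^+$.*

*Proof.* Put $\delta_i=\lfloor t/2^i\rfloor-\lfloor a/2^i\rfloor$. Then $\delta_0\ge1$, $\delta_L\le1$ and $\delta_{i-1}\le2\delta_i+1$. Take the least $i$ with $\delta_i\le1$. Either $i=0$ or $\delta_{i-1}\ge2$, and in both cases $\delta_i=1$. ∎

### B. Decoding

Fix $v$, $j$ and $\ell\le H$. Consider the finite system consisting of the source, mixer and broadcast vertices of slots up to $j+\ell-1$, together with the buffers that feed these mixers. It contains every predecessor of each of its vertices. Outputs leading outside it are treated as unused.

Give the peeling decoder $\mathbf s[0],\dots,\mathbf s[j-1]$ and the packets received by $v$. Suppose that it stops without recovering $\mathbf s[j]$. We show that (1) fails. Write $\Phi=\Phi_v(j,\ell)$, and assume $\Phi\ge1$, since otherwise there is nothing to prove.

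**Step (1): Only the window contributes.** Source, mixer and broadcast vertices of slots before $j$ have height $P$, because forward application of the two rules computes them from the known source packets. Every edge of slot $t$ has an endpoint among $S_t$, $M_{c,t}$ and $X_{c,t}$.

For $\theta<P$, the set $A_\theta$ therefore contains at most $\ell$ source vertices and spans at most $\Gamma\ell$ edges. If it is nonempty, (4) gives
$$\sum_{e\text{ leaving }A_\theta}g_e<(K+\Gamma)\ell. \tag{8}$$

**Step (2): The buffers fed by $S_j$ are low.** Since $\mathbf s[j]$ was not recovered, $h(S_j)<P_0$. The vertex $S_j$ has no incoming edges, so (3) gives $g_e<K$ for every edge out of it. These edges have width $K$. Hence every buffer of the system that is fed by $S_j$ has height at most $h(S_j)+K<P_0+K$.

**Step (3): Routes give paths from low to high.** Take $\Phi$ disjoint routes. If a node transmits twice on a route, delete the part from its first transmission up to, but not including, its second. We may thus assume that each route has at most $n$ transmissions.

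Consider a route $(c_1,t_1),\dots,(c_p,t_p)$. By Lemma 3, some buffer of $\sigma$ is fed by $S_j$ and feeds $M_{c_1,t_1}$. Likewise, for each $i<p$, some buffer of the tail of $c_{i+1}$ is fed by $X_{c_i,t_i}$ and feeds $M_{c_{i+1},t_{i+1}}$. This gives a path
$$\text{buffer}\to M_{c_1,t_1}\to X_{c_1,t_1}\to\text{buffer}\to\cdots\to X_{c_p,t_p}$$
with fewer than $3n$ edges, all of width $k$.

Every edge of the path belongs to one of the route's transmissions, so the $\Phi$ paths are edge-disjoint. Each starts at height below $P_0+K$ by Step (2). Each ends at height $P$, because $v$ has received all inputs of $X_{c_p,t_p}$.

**Step (4): Choosing the cut.** For each of the $Q$ values $\theta=P_0+K,\dots,P-1$, every path has an edge leaving $A_\theta$. Call $\theta$ *bad* for a path if an edge of that path with $g_e<k$ leaves $A_\theta$.

An edge $(x,y)$ with $g_e<k$ has $h(y)\le h(x)+k$, so it leaves $A_\theta$ for at most $k$ values of $\theta$. Each path therefore has at most $3nk\le\eta Q$ bad values. By averaging, some $\theta$ is bad for at most $\eta\Phi$ paths. Each of the other paths contributes $k$ to the left side of (8). Using (7), we get
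$$(1-\eta)k\Phi<(K+\Gamma)\ell\le(1+3\eta)Rk\ell.$$
Finally, $1+3\eta\le(1+\varepsilon)(1-\eta)$ for $\eta=\varepsilon/5$ and $\varepsilon\le1$. Hence $\Phi<(1+\varepsilon)R\ell$, so (1) fails. This proves the recovery guarantee.

### C. Complexity

The decoder runs incrementally as slots are added, keeping a count of the known symbols in each local word. Each word is computed at most once. Fast interpolation and evaluation do this in a number of field operations quasi-linear in its length [23, Ch. 10].

Over an initial run of at least $H$ slots, the words have total length $O(P\Gamma(k+K))$ per slot. Since $\Gamma\le K\le P\le b$ and $k\le b$, the amortized time is polynomial in $b$. The same bound applies to the encoders. This completes the proof of Theorem 2. ∎

**Remark 3 (Headers).** A receiver needs only the linear maps that produced its packets. Every edge raises the level, and a buffer spans fewer than $4H$ slots, so a packet depends on at most $4PH$ earlier slots. A header of $O(mPH)$ bits can list the deliveries on which it depends. This overhead vanishes when many copies of the code share one header, but the packets are then no longer polylogarithmic in $H$.

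## VII. Proof of Theorem 3

### A. Achievability

Let $(1+\varepsilon)R$ be at most the stated lower bound, and take $H=\max_iT_i+1$. On $\mathcal E_{v_i}(\rho_i,D_i)$, inequality (2) implies (1) with $\ell=T_i+1$ for every $j$. By induction on $j$, receiver $v_i$ has delay $T_i$. Now let $\varepsilon\to0$.

### B. Converse

We adapt the periodic erasure channel argument of [1], [2]. The periodic erasures are placed on the last hop only, so that the relays' behavior does not depend on them.

Fix one receiver $v$ with parameters $(\rho,D,T)$. Put $C=C_v$, $\ell=T+1$, and
$$\beta=C(n-2)+1,\qquad N=\lceil\rho(\ell-D)\rceil+\beta.$$
Since $\beta+1\le nC\le\rho D$, we have
$$N\le\rho(\ell-D)+nC\le C\ell. \tag{9}$$

Choose $C$ channel-disjoint simple paths from $\sigma$ to $v$. We use three kinds of pattern.

- The *base pattern* always erases the links outside these paths and never erases the links on them.
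- The pattern $\Pi$ modifies it on the $C$ last links. In slot $t$, only the first $\lfloor(t+1)N/\ell\rfloor-\lfloor tN/\ell\rfloor$ of them deliver. This number is at most $C$ by (9).
- The pattern $\Pi_j$ agrees with $\Pi$ in slots $j,\dots,j+\ell-1$ and with the base pattern elsewhere.

We claim that $\Pi_j\in\mathcal E_v(\rho,D)$. Take a window of length $\ell'$ that shares $a\le\ell$ slots with $[j,j+\ell)$. In it, the last links deliver at least $aN/\ell-1+C(\ell'-a)$ packets.

Each delivery after the first $n-2$ slots of the window ends a route that follows its path without waiting, and these routes are disjoint. Moreover $N/\ell\ge\rho-(\rho D-\beta)/\ell$ and $\rho D\ge\beta$. The number of routes is therefore at least
$$\frac{aN}{\ell}+C(\ell'-a)-\beta\ \ge\ \rho a-(\rho D-\beta)+\rho(\ell'-a)-\beta\ =\ \rho(\ell'-D).$$
This proves the claim.

No node hears $v$ in any of these patterns. All other nodes thus behave identically under $\Pi$, under $\Pi_j$ and under the base pattern.

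Now operate the code under $\Pi$, and suppose that $v$ knows $\mathbf s[0],\dots,\mathbf s[j-1]$. It can compute everything sent on the last links before slot $j$. Together with its receptions in slots $j,\dots,j+T$, this is its full observation under $\Pi_j$ up to slot $j+T$. So it recovers $\mathbf s[j]$.

By induction, $v$ recovers the first $t$ source packets from at most $(t+T)N/\ell$ channel packets. Letting $t\to\infty$ and using (9) gives
$$R\le\frac N\ell\le\rho\Big(1-\frac D\ell\Big)+\frac{nC}{\ell}.\qquad∎$$

## VIII. Proof of Proposition 1

Join $\sigma$ to each of $d$ relays, join each relay to a node $u$, and join $u$ to $v$. Let $\mathbf s[0]\ne0$, and let all later source packets be zero.

Let $\mathbf w_i\in\mathrm{GF}(2)^{b(T+1)}$ be the observation of $v$ in slots $0,\dots,T$ when the $i$-th link into $u$ is the only one of those $d$ links that survives. If a nonempty set $W$ of them survives, linearity shows that $v$ observes $\sum_{i\in W}\mathbf w_i$. This must be nonzero, since otherwise $v$ cannot distinguish the source sequence from zero. The $\mathbf w_i$ are therefore linearly independent, and $d\le b(T+1)$. ∎

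## IX. Conclusion

Reed–Solomon codes at the nodes and diagonal interleavers between them suffice for multicast over every erasure network, without randomness and without knowledge of the topology at the encoders. With dyadic buffers, one such code gives every receiver an asymptotically optimal delay on the classes $\mathcal E_v(\rho,D)$, using packets of size polylogarithmic in the largest delay.

We have not made the packet size independent of $H$, as the tree codes of [13], [14] do for one link at constant distance. We also do not know whether polylogarithmic packets suffice when receivers are not told the upstream erasures. Finally, a polynomial gap remains between our packet sizes and the bound of Proposition 1.

## Appendix A: Proof of Lemma 2

Let $\mathbb K=\mathbb F(z,X^k,Y^k)$, and let $\mathcal D$ be the $\mathbb K$-span of the matrices $X^iY^jU^iV^j$ with $0\le i,j<k$. Since $UV=\omega VU$ and $U^k=V^k=I$, the space $\mathcal D$ is a finite-dimensional $\mathbb K$-algebra containing $I$.

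Take a nonzero element of $\mathcal D$ and clear denominators. We obtain a matrix polynomial in $X,Y$ in which the coefficient of $X^iY^j$ is an $\mathbb F(z)$-multiple of $U^iV^j$. Its lexicographically leading coefficient is invertible, so its determinant is nonzero. Multiplication by this element is thus injective on $\mathcal D$, and hence surjective. So $\mathcal D$ is a division ring.

Gaussian elimination over $\mathcal D$ reduces any matrix with blocks in $\mathcal D$ to one with some identity blocks on the diagonal and zeros elsewhere. These operations preserve the rank over $\mathbb F(z,X,Y)$, which is therefore a multiple of $k$. ∎

## Appendix B: Cuts in a Window and Proof of Corollary 1

Fix a window of $\ell$ slots starting at $j$. By Menger's theorem, some set $Z$ of $\Phi_v(j,\ell)$ transmissions meets every route to $v$ in the window.

Call a transmission in the window *exposed* if it is not in $Z$ and its tail either is $\sigma$ or has previously received an exposed transmission. Then $v$ receives no exposed transmission.

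**Necessity of (2).** Suppose that a scheme, possibly designed for the given pattern, has rate $\rho$ and delay $D$. Assume $\ell>D$, since otherwise (2) is trivial. Fix all source packets except $\mathbf s[j],\dots,\mathbf s[j+\ell-D-1]$. By induction on time, every unexposed transmission in the window is a function of the packets in $Z$. These packets therefore determine the observation of $v$, and hence $\ell-D$ source packets. This gives $\rho(\ell-D)\le|Z|$.

**Proof of Corollary 1.** Let $A^{(t)}$ consist of $\sigma$ and the nodes that have received an exposed transmission before slot $t$. These sets increase with $t$ and never contain $v$. There are at most $(\ell+2)^n$ possible sequences of them, and $A^{(t)}=A^{(t+1)}$ in all but at most $n$ slots. In any such slot, every transmission from $A^{(t)}$ that is received outside $A^{(t)}$ lies in $Z$.

For a fixed sequence of sets, the number of these transmissions is a sum of at least $\ell-n$ independent variables. Each lies in $[0,m]$ and has mean at least $\bar C_v$. Hoeffding's inequality and a union bound over the sequences give
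$$\Pr\{\Phi_v(j,\ell)<(1+\varepsilon)R\ell\}\le\alpha'e^{-\gamma\ell}$$
for some $\alpha',\gamma>0$ independent of $j$, $\ell$ and $H$.

If $\mathbf s[j]$ is not recovered by slot $j+T<H$, let $j'\le j$ index the first unrecovered packet. By Theorem 2, condition (1) fails for the window from $j'$ to $j+T$, whose length lies between $T+1$ and $H$. Summing the bound over these lengths completes the proof. ∎

## References

[1] A. Badr, D. Lui and A. Khisti, "Streaming-codes for multicast over burst erasure channels," arXiv:1303.4370, 2013.

[2] E. Martinian and C.-E. W. Sundberg, "Burst erasure correction codes with low decoding delay," *IEEE Trans. Inf. Theory*, 2004.

[3] S. L. Fong, A. Khisti, B. Li, W.-T. Tan, X. Zhu and J. Apostolopoulos, "Optimal streaming codes for channels with burst and arbitrary erasures," arXiv:1801.04241, 2018.

[4] M. N. Krishnan and P. V. Kumar, "Rate-optimal streaming codes for channels with burst and isolated erasures," arXiv:1801.05919, 2018.

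[5] S. L. Fong, A. Khisti, B. Li, W.-T. Tan, X. Zhu and J. Apostolopoulos, "Optimal streaming erasure codes over the three-node relay network," *IEEE Trans. Inf. Theory*, 2020.

[6] R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, "Network information flow," *IEEE Trans. Inf. Theory*, 2000.

[7] R. Koetter and M. Médard, "An algebraic approach to network coding," *IEEE/ACM Trans. Netw.*, 2003.

[8] S. Jaggi et al., "Polynomial time algorithms for multicast network code construction," *IEEE Trans. Inf. Theory*, 2005.

[9] T. Ho et al., "A random linear network coding approach to multicast," *IEEE Trans. Inf. Theory*, 2006.

[10] A. F. Dana, R. Gowaikar, R. Palanki, B. Hassibi and M. Effros, "Capacity of wireless erasure networks," *IEEE Trans. Inf. Theory*, 2006.

[11] T. Ho, S. Jaggi, S. Vyetrenko and L. Xia, "Universal and robust distributed network codes," *Proc. INFOCOM*, 2011.

[12] L. J. Schulman, "Coding for interactive communication," *IEEE Trans. Inf. Theory*, 1996.

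[13] S. Dittmer and R. Ostrovsky, "Explicit O(1) tree code," arXiv:2611.35200, 2026.

[14] H. Wang, "Explicit asymptotically good linear tree codes with efficient decoding," arXiv:2612.00857, 2026.

[15] R. M. Tanner, "A recursive approach to low complexity codes," *IEEE Trans. Inf. Theory*, 1981.

[16] S. Kudekar, T. Richardson and R. Urbanke, "Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC," *IEEE Trans. Inf. Theory*, 2011.

[17] T. Yankovitz, "CHS-alike 1/O(log log n)-rate tree codes from elementary binary shifts," ECCC TR25-167, 2025.

[18] B. Awerbuch and T. Leighton, "A simple local-control approximation algorithm for multicommodity flow," *Proc. FOCS*, 1993.

[19] G. Cohen, L. J. Schulman and P. Srivastava, "The rate-immediacy barrier in explicit tree code constructions," arXiv:2504.09388, 2025.

[20] G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, "Non-commutative Edmonds' problem and matrix semi-invariants," *Comput. Complexity*, 2017.

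[21] A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj and T. Thierauf, "Bipartite matching is in NC," preprint, 2026 (cited from memory).

[22] T. Koana and S. Kumabe, "A deterministic polynomial kernel for odd cycle transversal," preprint, 2026 (cited from memory).

[23] J. von zur Gathen and J. Gerhard, *Modern Computer Algebra*, Cambridge University Press.
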